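\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title[Meridional rank of satellite knots]{Tori in meridional generating
sets and the bridge number of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a set of meridians that generates the group of a satellite
knot breaks up along the companion torus, and extract from it a small set
of meridians for the companion. The result is an algebraic form of
Schubert's inequality, valid for every pattern: if $K$ has companion $J$
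and wrapping number $\omega$, then its meridional rank satisfies
$\mu(K)\geq \omega\min\{\mu(J),2g(J)\}$. For example, if the meridional
rank conjecture holds for $J$, and the bridge number of $J$ is at most
twice its genus, then the conjecture holds for every knot obtained from
$J$ by repeated cabling, braiding and Whitehead doubling.
\end{abstract}

\maketitle

\section{Introduction}

The {\em meridional rank} $\mu(K)$ of a knot $K\subset S^3$ is the least
number of meridians needed to generate the group of $K$. A position of $K$
with $b$ bridges provides $b$ such generators, so $\mu(K)$ is at most the
bridge number $b(K)$. Cappell and Shaneson \cite[Problem 1.11]{Ki} asked
whether the two are always equal, and the assertion that they are is now
called the {\em meridional rank conjecture}. It is known when $\mu(K)=2$
\cite{BZm}, for torus knots \cite{RZ}, for Montesinos knots \cite{BZ}, and
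for knots with large enough Coxeter quotients \cite{BBK}. The parallel
assertion for the rank and Heegaard genus of $3$-manifolds is false
\cite{Li}.

A natural test of the conjecture is to cut the knot complement along an
essential torus. Let $K$ be a satellite with companion $J$, pattern knot
$\tilde K$ and wrapping number $\omega$. The tunnel number of $K$ may be
smaller than the sum of those of $\tilde K$ and $J$. Scharlemann and
Schultens \cite{SS} bounded this degeneration by cutting generalized
Heegaard splittings along annuli and tori, obtaining
$$t(K)\geq \tfrac13\bigl(t(\tilde K)+t(J)\bigr).$$
Bridge number is more rigid: Schubert \cite{Sb2} (see also \cite{Sc})
showed that $b(K)\geq\omega\, b(J)$. The conjecture therefore predicts
that
$$\mu(K)\geq \omega\,\mu(J).$$

This prediction has been confirmed for particular patterns and companions.
Cornwell and Hemminger \cite{CH} used augmentations to treat certain
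braided satellites. Boileau, Dutra, Jang and Weidmann \cite{BDJW} used
folds in graphs of groups to prove the conjecture for a class of iterated
braided satellites that includes all knots whose complement is a graph
manifold, and Dutra \cite{D} proved it for Whitehead doubles of prime
``algebraically tame'' knots. Recently Gao, Gu, Li and Wang \cite{GGLW}
computed the meridional rank of iterated Whitehead doubles of $2$-bridge
knots and of some other companions. In these arguments the pattern is
known explicitly, and so are the relevant subgroups or representations of
the companion group.

Here we give an argument that needs neither. The Main Theorem
(Theorem \ref{thm:main}) says that for every pattern and every companion
$$\mu(K)\geq \omega\,\min\{\mu(J),\,2g(J)\},$$
where $g(J)$ is the genus of $J$. So the predicted inequality holds
whenever $\mu(J)\leq 2g(J)$, and $\mu(K)\geq 2\omega$ always. If the
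winding number is not zero we get a little more,
$$\mu(K)\geq \mu(J)+(\omega-1)\min\{\mu(J),\,2g(J)\}.$$
The first inequality is sharp for braided patterns, Whitehead patterns and
all their compositions, as long as $\mu(J)\leq 2g(J)$. For these
satellites the conjecture is then equivalent to the conjecture for $J$.

We do not settle the conjecture. The method says nothing about hyperbolic
knots, it does not show that $\mu-1$ is additive under connected sum, and
we have not been able to remove the term $2g(J)$. That term reflects a
real difficulty: Proposition \ref{prop:cap} shows that the configuration
it excludes, if it ever occurred among $b(J)$ generators, would produce a
counterexample.

\bigskip

Preliminaries and a first example occupy Sections \ref{sec:prelim} and
\ref{sec:example}. The proof then runs as follows.

{\bf Step 1 (Section \ref{sec:pattern}):} We show that it takes $\omega$
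meridians of $K$ to generate a meridian of $J$ inside the pattern, even if
proper powers of meridians of $J$ are supplied for free. The tool is a
version of Dehn's lemma that counts punctures and allows branch points.

{\bf Step 2 (Section \ref{sec:companion}):} We show that fewer than
$2g(J)$ meridians of $J$ cannot generate a longitudinal element without
also generating the meridian on the same boundary torus.

{\bf Step 3 (Section \ref{sec:break}):} We break a generating set into a
tree of subgroups of the two sides of the torus, and simplify the tree by
folds.

{\bf Step 4 (Section \ref{sec:count}):} We collapse the pattern vertices
of the tree, and so assemble all the companion vertices into one subgroup
of the companion group. Steps 1 and 2 bound the number of meridians that
this subgroup needs.

{\bf Step 5 (Section \ref{sec:bridge}):} We compare the resulting
inequalities with bridge numbers.

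\section{Preliminaries}\label{sec:prelim}

All $3$-manifolds are orientable. We write $\eta(\cdot)$ for an open
regular neighborhood and $C(K)=S^3-\eta(K)$ for the complement of a knot.
For group actions on trees see \cite{Se}.

\begin{defn}
A \underline{meridian} of a knot is an element of the fundamental group of
its complement that is freely homotopic to the boundary of a meridian disk
of its neighborhood, with either orientation.
\end{defn}

\begin{defn}
Let $J$ be a non-trivial knot, $V$ a closed tubular neighborhood of $J$,
and $K$ a knot in the interior of $V$ that does not lie in a $3$-ball of
$V$. Then $K$ is a \underline{satellite} with \underline{companion} $J$
and \underline{pattern} $(V,K)$. The \underline{wrapping number}
$\omega\geq1$ is the least number of points in which $K$ meets a meridian
disk of $V$. The \underline{winding number} $w$ is the class of $K$ in
$H_1(V)\cong\Z$.
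\end{defn}

The following notation is fixed throughout:
$$A=\pi_1(V-\eta(K)),\qquad B=\pi_1(C(J)),\qquad
T=\pi_1(\bdd V)=\langle c,\ell\rangle,$$
where $c$ is the meridian of $J$ and $\ell$ is a longitude. The torus
$\bdd V$ is incompressible on both sides, so the group of $K$ is
$G=A*_TB$. Let $\phi\colon A\to\pi_1(V)=\Z$ be induced by inclusion. It
kills the meridians of $K$, and its kernel meets $T$ in
$\langle c\rangle$.

We use four published theorems.

\begin{thm}[Schubert \cite{Sb1}, \cite{Sb2}]\label{thm:schubert}
A satellite satisfies $b(K)\geq\omega\,b(J)$. If $K'$ is in turn a
satellite of $K$ with wrapping number $\omega'$, then the wrapping number
of $K'$ in $V$ is $\omega\omega'$.
\end{thm}

\begin{thm}[Meeks--Yau \cite{MY1}, \cite{MY2}]\label{thm:my}
Let $Q$ be a compact Riemannian $3$-manifold with strictly convex
boundary. A smooth simple closed curve in $\bdd Q$ that is null-homotopic
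in $Q$ bounds a disk of least area among all maps of the disk. Every such
disk is smooth and properly embedded, and two such disks with disjoint
boundaries are disjoint.
\end{thm}

\begin{thm}[McCullough \cite{Mc}]\label{thm:core}
Let $M$ be a connected $3$-manifold with finitely generated fundamental
group and let $\Sigma\subset\bdd M$ be a compact surface. Then there is a
compact connected submanifold $N\subset M$ such that
$\pi_1(N)\to\pi_1(M)$ is an isomorphism and $N\cap\bdd M=\Sigma$.
\end{thm}

The last is the case of a knot complement in Gabai's theorem that the
singular and embedded Thurston norms agree.

\begin{thm}[Gabai {\cite[Corollary 6.18]{Ga}}]\label{thm:gabai}
Let $P$ be a compact connected oriented surface. If a map
$(P,\bdd P)\to(C(J),\bdd C(J))$ represents $a\neq0$ times a generator of
$H_2(C(J),\bdd C(J))$, then $-\chi(P)\geq|a|\,(2g(J)-1)$.
\end{thm}

\section{A first example}\label{sec:example}

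We begin with the obvious way to generate the group of a satellite. It
provides the upper bounds needed later, and it shows what a lower bound
has to rule out.

\begin{defn}
A pattern is \underline{plain} if cutting $V$ along some meridian disk
that meets $K$ in $\omega$ points gives a trivial $\omega$-string tangle.
\end{defn}

Closed braids, in particular cables, are plain. So are the Whitehead
patterns, with any number of twists.

\begin{thm}\label{thm:upper}
For each pattern there is a number $\kappa\geq0$, independent of the
companion, such that $b(K)\leq\omega\,b(J)+\kappa$. If the pattern is
plain then $\kappa=0$ and also $\mu(K)\leq\omega\,\mu(J)$.
\end{thm}

\pf Cut $V$ along a meridian disk that meets $K$ in $\omega$ points, to
get a tangle in a ball $R$. Put $J$ in minimal bridge position and slide
the tangle to one of the maxima, so that elsewhere $K$ consists of
$\omega$ strands parallel to $J$. Any twisting can be placed on a vertical
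stretch. The tangle now lies in an upper half ball with its ends on the
flat face. If it can be placed there with $\kappa$ minima, then it has
$\omega+\kappa$ maxima, and $K$ has $\omega\,b(J)+\kappa$. A trivial
tangle needs no minima.

If the tangle is trivial, then $\pi_1(R-K)$ is generated by $\omega$
meridians $x_1,\dots,x_\omega$. Its image in $A$ contains $c$, and
together with $\ell$ it generates $A$. Let $q_icq_i^{-1}$,
$1\leq i\leq\mu(J)$, generate $B$, with $q_1=1$. The subgroup generated by
the meridians $q_ix_jq_i^{-1}$ contains $B$, hence $\ell$, hence $A$. \qed

\bigskip

This generating set spends $\omega$ meridians of $K$ on each meridian of
$J$, and makes no use of the companion until the end. A cleverer one might
do better. Once a few meridians of $J$ have been generated, their products
can give new elements of conjugates of $T$. These are then available in
the pattern, where they might help to produce a further meridian of $J$
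cheaply. Such an element could be a proper power of a meridian, and we
will see in Section \ref{sec:pattern} that this never helps. Or it could
be longitudinal, and then it does help:

\begin{prop}\label{prop:cap}
Suppose that $B$ is generated by $c$ and $s$ other meridians, and that the
subgroup generated by those $s$ meridians contains $\ell c^j$ for some
$j$. Then for each $p\geq2$ there is a $p$-strand cable $K$ of $J$ with
$\mu(K)\leq ps+1$. In particular, if $s+1=b(J)$ then $\mu(K)<b(K)$.
\end{prop}

\pf Write $V=D^2\times S^1$ so that $\ell c^j$ is the second factor, and
let $K$ be the closure of the braid $\sigma_1\cdots\sigma_{p-1}$. Then $A$
is generated by $\ell c^j$ and a single meridian $x$, and $c$ is a product
of $p$ meridians of $K$. So there are $ps$ meridians of $K$ that generate
a subgroup containing the $s$ given meridians of $J$, hence $\ell c^j$.
Adjoining $x$ gives $A$, hence $c$, hence $B$. If $s+1=b(J)$ then
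$b(K)\geq p(s+1)>ps+1$ by Theorem \ref{thm:schubert}. \qed

\bigskip

We know of no knot for which this happens with $s+1=b(J)$. In Section
\ref{sec:companion} we show that it cannot happen with $s<2g(J)$, unless
$c$ is redundant.

\section{Singular disks in the pattern}\label{sec:pattern}

In this section we prove the following. Divisibility by $0$ has its usual
meaning, so the case $d=0$ is included.

\begin{thm}\label{thm:pattern}
Let $d\geq0$, and let $H\leq A$ be generated by $m$ meridians of $K$
together with finitely many conjugates of powers of $c^d$. If $H$ contains
a conjugate of $c^k$ and $d$ does not divide $k$, then $m\geq\omega$.
\end{thm}

The proof is a tower argument in the manner of Papakyriakopoulos and of
Shapiro and Whitehead \cite{SW}. We descend the tower by least area disks,
as Meeks and Yau do. To deal with the powers of $c^d$, we allow some of
the covers in the tower to be branched. Fix $d$ and $m$.

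\begin{defn}\label{defn:config}
A \underline{configuration} consists of a compact $3$-manifold $W$, two
disjoint properly embedded $1$-manifolds $\Kk,\Ll\subset W$, and a PL map
$f$ from a simply connected finite $2$-complex $Z$ to the interior of $W$,
such that:
\begin{enumerate}
\item $f^{-1}(\Kk)$ has at most $m$ points.
\item $f^{-1}(\Ll)$ consists of points $z_0,\dots,z_r$ with distinct
images. Each $z_i$ has a disk neighborhood in $Z$, and a small loop around
$z_i$ is mapped to a loop that winds $k_i$ times around $\Ll$. Here $k_0$
is not a multiple of $d$, and $k_1,\dots,k_r$ are non-zero multiples of
$d$.
\item $Z$ carries an integral $2$-cycle $\zeta$ with multiplicity one at
$z_0$.
\end{enumerate}
An embedded sphere in the interior of $W$ is \underline{good} if it is
transverse to $\Kk\cup\Ll$, meets $\Ll$ in exactly one point, and meets
$\Kk$ in at most $m$ points.
\end{defn}

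\begin{lem}\label{lem:descend}
Let $N$ be a compact $3$-manifold and let $\Kk$, $\Ll$, $\alpha$ be
disjoint finite unions of properly embedded arcs, with $\alpha$ possibly
empty. Let $\tilde N\to N$ be a finite cyclic cover, branched exactly over
$\alpha$, and let $\tilde\Kk$, $\tilde\Ll$ be the preimages of $\Kk$,
$\Ll$. If $(\tilde N,\tilde\Kk,\tilde\Ll)$ contains a good sphere, then
$(N,\Kk,\Ll)$ contains a good sphere disjoint from $\alpha$.
\end{lem}

\pf Let $Q=\tilde N-\eta(\tilde\Ll)$, with corners rounded, where
$\eta(\tilde\Ll)$ is the preimage of a thin neighborhood of $\Ll$. The
good sphere gives a disk $D_0\subset Q$ bounded by a meridian curve
$\gamma$ of one arc of $\tilde\Ll$. The covering group permutes these arcs
freely, so the translates of $\gamma$ are pairwise disjoint.

Identify a thin tubular neighborhood of $\Kk$ with $\Kk\times D^2$, and
let $\pi$ be the resulting projection of its preimage to $D^2$. We may
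assume that $D_0$ meets this preimage in at most $m$ meridian disks. Let
$g_D$ be the flat metric on $D^2$, and let $\rho\geq0$ be a smooth
function of integral one supported in its interior. Take an invariant
metric $g_0$ on $Q$ and put
$$g_\epsilon=\epsilon\, g_0+\pi^*(\rho\, g_D).$$
For small $\epsilon$ the area of $D_0$ is less than $m+\frac12$. Now
multiply $g_\epsilon$ by $e^{2u}$, where $u\geq0$ is invariant, uniformly
small, and has large outward derivative along $\bdd Q$. This makes
$\bdd Q$ strictly convex, and the area of $D_0$ is still less than $m+1$.

Let $D$ be a least area disk bounded by $\gamma$. By Theorem \ref{thm:my}
it is embedded and disjoint from its translates. So it contains no point
fixed by a non-trivial covering transformation, and it projects
homeomorphically to a disk in $N-\alpha$. Since the metric is at least
$\pi^*(\rho\,g_D)$, the area formula gives
$$\int_{D^2}|D\cap\pi^{-1}(x)|\,\rho(x)\,dx\ \leq\ \mathrm{area}(D)\
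<\ m+1.$$
By Sard's theorem there is an interior point $x$ of $D^2$ such that $D$ is
transverse to $\pi^{-1}(x)$ and meets it in at most $m$ points. But
$\pi^{-1}(x)$ is the full preimage of $\Kk\times\{x\}$. So the projection
of $D$ meets $\Kk\times\{x\}$ in at most $m$ points. Cap it off with a
meridian disk of $\eta(\Ll)$, and carry $\Kk\times\{x\}$ to $\Kk$ by an
isotopy supported in $\Kk\times D^2$. \qed

\begin{lem}\label{lem:tower}
In every configuration, $W$ contains a good sphere.
\end{lem}

\pf Triangulate $Z$ and $f(Z)$ so that $f$ is simplicial onto its image,
and let $\sigma\geq0$ be the number of simplices of $Z$ minus the number
of simplices of $f(Z)$. We induct on $(r,\sigma)$, ordered
lexicographically.

Let $N$ be a closed regular neighborhood of $f(Z)$. It meets $\Kk$ in at
most $m$ arcs. It meets $\Ll$ in arcs $e_0,\dots,e_r$, where $e_i$
contains $f(z_i)$. It is enough to find a good sphere in $N$.

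\vspace{1mm}
\noindent{\bf Case 1:} $H_1(N)\neq0$.

Let $\tilde N$ be a connected finite cyclic cover of $N$ of degree greater
than one. Since $Z$ is simply connected, $f$ lifts, and the lift is a
configuration with the same $r$. Its image has more simplices than $f(Z)$.
For otherwise the image would project homeomorphically to $f(Z)$, and the
cover would have a section over a deformation retract of $N$. So $\sigma$
has decreased and $\tilde N$ contains a good sphere. Now apply Lemma
\ref{lem:descend} with $\alpha=\emptyset$.

\vspace{1mm}
In the remaining cases $H_1(N)=0$, so $\bdd N$ is a union of spheres. Let
$\Gamma$ be the graph whose vertices are these spheres and whose edges are
the arcs $e_0,\dots,e_r$.

\vspace{1mm}
\noindent{\bf Case 2:} $\Gamma$ contains a circuit (possibly a loop).

Let $\alpha$ be the union of the arcs in the circuit, oriented along it.
The boundary of $\alpha$ vanishes in $H_0(\bdd N)$ and $H_1(N)=0$, so
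$\alpha$ is zero in $H_1(N,\bdd N)$. Thus its intersection number with
$f_*\zeta$ is zero. The arc $e_0$ would contribute $\pm k_0$ to this
number, and every other arc contributes a multiple of $d$. It follows that
$e_0$ is not in the circuit. In particular $r\geq1$, so $d\geq2$.

Linking with $\alpha$ defines a homomorphism $H_1(N-\alpha)\to\Z/d$ that
takes each meridian of $\alpha$ to $\pm1$. Let $\tilde N$ be the
corresponding $d$-fold cover of $N$ branched over $\alpha$. Since $Z$ is
simply connected, $\pi_1(Z-f^{-1}(\alpha))$ is normally generated by small
loops around the deleted points. Each of these is mapped to a loop that
winds around $\alpha$ a multiple of $d$ times. So $f$ lifts to $\tilde N$
away from $f^{-1}(\alpha)$, and the lift extends over these points.

Take for $\tilde\Ll$ the preimage of those arcs $e_i$ that are not in
$\alpha$. The lift is then a configuration with smaller $r$, so $\tilde N$
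contains a good sphere. Lemma \ref{lem:descend} gives a sphere in $N$ that
misses $\alpha$, meets the other arcs $e_i$ in just one point, and meets
$\Kk$ at most $m$ times. This sphere is good.

\vspace{1mm}
\noindent{\bf Case 3:} $\Gamma$ is a forest.

Since $\Gamma$ has an edge, it has at least two vertices of valence one.
The whole of $\bdd N$ meets $\Kk$ in at most $2m$ points, so one of these
two spheres meets $\Kk$ in at most $m$ points. Pushed into the interior of
$N$, it is good. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:pattern}:} Glue a solid torus $V'$
to $V$ so that $c$ bounds a meridian disk of $V'$. Let $W=V\cup V'$, let
$\Kk=K$, and let $\Ll$ be the core of $V'$.

Let $h_1,\dots,h_q$ be the given generators of $H$, with trivial ones
omitted, and let $h_0\in H$ be conjugate to $c^k$. Form a contractible
complex from $q+1$ disks by joining the boundary of each to a base point
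by an arc. Map this complex to $W$ so that the arcs lie in $V-\eta(K)$ and
the loop around the $i$th disk represents $h_i$. If $h_i$ is a meridian of
$K$, the disk is mapped to a meridian disk of the neighborhood of $K$. If
$h_i$ is conjugate to a power of $c$, it is mapped onto a meridian disk of
$V'$ with the appropriate degree, branched at the center. Choose all these
meridian disks to be disjoint.

A word for $h_0$ in $h_1,\dots,h_q$ gives a loop in the $1$-skeleton that
runs once around the $0$th disk and whose image is null-homotopic in
$V-\eta(K)$. Attach a $2$-cell along this loop and map it into
$V-\eta(K)$. The resulting complex $Z$ is simply connected. The new cell,
together with suitable multiples of the disks, is a $2$-cycle that covers
the $0$th disk once. So we have a configuration, and Lemma \ref{lem:tower}
gives a good sphere in $W$. After an isotopy supported near $V'$, the
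sphere meets $V'$ in a single meridian disk. The rest of it is a meridian
disk of $V$ that meets $K$ in at most $m$ points. \qed

\section{Longitudes in the companion}\label{sec:companion}

\begin{thm}\label{thm:companion}
Let $Y\leq B$ be generated by $s<2g(J)$ meridians of $J$, and let
$p\in B$. If $Y$ contains $p\gamma p^{-1}$ for some
$\gamma\in T-\langle c\rangle$, then $Y$ contains $pcp^{-1}$.
\end{thm}

\pf Let $M$ be the cover of $C(J)$ with fundamental group $Y$. It has a
boundary component $F$ that covers $\bdd C(J)$ with group
$T\cap p^{-1}Yp$. This group contains $\gamma$, so $F$ is a torus or an
open annulus. The $s$ generators of $Y$ are represented, up to conjugacy,
by curves in $\bdd M$ that project homeomorphically to meridian curves.
Choosing those meridian curves disjoint, we get $s$ disjoint simple closed
curves. If one of them lies in $F$, then $c\in T\cap p^{-1}Yp$ as
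required. Suppose that none does.

Let $\Sigma\subset\bdd M$ consist of annular neighborhoods of the $s$
curves, together with $F$ if $F$ is a torus, or with a compact core
annulus of $F$ if it is not. Let $N$ be the compact core given by Theorem
\ref{thm:core}, and attach $2$-handles to $N$ along the $s$ annuli. The
result is simply connected, so its boundary is a union of spheres. Hence
$F$ is an annulus, and its core curve $\gamma_0$ divides one of these
spheres into two disks.

The $2$-handles contribute $2s$ disks to the boundary, so one side of
$\gamma_0$ contains $j\leq s$ of them. Deleting these leaves a planar
surface $P\subset\bdd N$ whose boundary consists of $\gamma_0$ and $j$
lifts of meridian curves. Since $\gamma$ is a power of the image of
$\gamma_0$, that image has non-zero longitudinal coefficient. So $P$
projects to a non-zero class in $H_2(C(J),\bdd C(J))$. By Theorem
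\ref{thm:gabai},
$$s-1\geq j-1=-\chi(P)\geq 2g(J)-1,$$
contrary to hypothesis. \qed

\section{Breaking up generating sets along a torus}\label{sec:break}

This section contains the folding procedure for the amalgam $G=A*_TB$. It
is due to Stallings \cite{St}, and we use it in the form given by
Kapovich, Weidmann and Miasnikov \cite{KWM}; compare \cite{BDJW}. We
include the details because the count in the next section follows the
moves one at a time.

\begin{defn}\label{defn:model}
A \underline{model} is a finite tree $X$ with at least one edge, in which
each edge joins a \underline{pattern vertex} to a
\underline{companion vertex}, together with the following data. Each
pattern vertex $u$ has a subgroup $H_u\leq A$ and an integer $m_u\geq0$.
Each companion vertex $v$ has a subgroup $H_v\leq B$. Each edge $e=uv$ has
a subgroup $T_e\leq T$ and two \underline{labels}, $a_e\in A$ at $u$ and
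$b_e\in B$ at $v$. Write $I_u$ for the subgroup of $T$ generated by the
groups $T_e$ of the edges at $u$. We require:
\begin{enumerate}
\item $a_eT_ea_e^{-1}\leq H_u$ and $b_eT_eb_e^{-1}\leq H_v$ for each edge
$e=uv$.
\item $H_u$ is generated by $m_u$ meridians of $K$ and finitely many
conjugates of elements of $I_u$.
\item If elements $g_x\in G$, one for each vertex, satisfy
$g_ua_e=g_vb_e$ for each edge $e=uv$, then the subgroups $g_xH_xg_x^{-1}$
generate $G$.
\end{enumerate}
\end{defn}

Since $X$ is a tree, the $g_x$ exist and are unique up to a common left
factor. From now on $u$ denotes a pattern vertex and $v$ a companion
vertex.

\begin{lem}\label{lem:start}
If $n$ meridians generate $G$, then there is a model in which
$\sum m_u=n$, each $m_u$ is $0$ or $1$, and all the groups $T_e$ and $H_v$
are trivial.
\end{lem}

\pf Write each generator as $gxg^{-1}$, where $x\in A$ is a meridian and
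$g=\alpha_1\beta_1\cdots\alpha_k\beta_k$ with $k\geq1$, $\alpha_i\in A$
and $\beta_i\in B$. Represent it by a path of $2k$ edges starting at a
pattern vertex, with labels $(a_e,b_e)$ equal in turn to
$(\alpha_1,1),(1,\beta_1),\dots,(\alpha_k,1),(1,\beta_k)$. Give its last
vertex the group $\langle x\rangle$ and $m_u=1$. Join the $n$ paths at
their first vertices, and make all the other groups trivial and all the
other $m_u$ zero. \qed

\begin{defn}\label{defn:moves}
A \underline{relabeling} of a model is one of the following:
\begin{itemize}
\item[(R1)] For an edge $e$ and $t\in T$, replace $(a_e,b_e)$ by
$(a_et,b_et)$.
\item[(R2)] For a vertex $x$ and an element $y$ of $A$ or $B$, according
to the type of $x$, replace $H_x$ by $yH_xy^{-1}$ and multiply every label
at $x$ on the left by $y$.
\item[(R3)] For a vertex $x$ and $h\in H_x$, multiply one label at $x$ on
the left by $h$.
\end{itemize}
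Suppose that $e=uv$, that $t\in T-T_e$, and that either
$a_eta_e^{-1}\in H_u$ or $b_etb_e^{-1}\in H_v$. An
\underline{enlargement} adjoins $t$ to $T_e$, $a_eta_e^{-1}$ to $H_u$ and
$b_etb_e^{-1}$ to $H_v$.

Suppose that two edges $e\neq e'$ share a vertex and have the same labels,
$a_e=a_{e'}$ and $b_e=b_{e'}$. A \underline{fold} identifies the two edges
and identifies their other ends. The new edge and the new vertex get the
groups generated by the old ones. If two pattern vertices are identified,
their integers are added.
\end{defn}

Each move takes a model to a model and preserves $\sum m_u$. Conditions
(1) and (2) are clear, since $T$ is abelian. As for (3), the only move
that affects the subgroup generated by the $g_xH_xg_x^{-1}$ in a visible
way is (R3). It conjugates the groups on one branch of $X$ at $x$ by
$g_xhg_x^{-1}$, and that element lies in $g_xH_xg_x^{-1}$.

\begin{lem}\label{lem:fold}
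Any model can be transformed by finitely many moves into one in which
$H_v=B$ for every companion vertex $v$.
\end{lem}

\pf Suppose that two edges $e\neq e'$ at a pattern vertex $u$ satisfy
$a_{e'}=ha_et$, with $h\in H_u$ and $t\in T$. Using (R3) and (R1) we can
make $a_{e'}=a_e$. Using (R2) at the other end of $e'$ we can then make
$b_{e'}=b_e$, and fold. The same applies at a companion vertex. Perform
such folds, and enlargements, for as long as possible. A fold reduces the
number of edges and an enlargement strictly increases a subgroup of
$T\cong\Z^2$, so the process stops. At that point:
\begin{itemize}
\item[(i)] distinct edges at a vertex $x$ have labels in distinct
$(H_x,T)$ double cosets;
\item[(ii)] $T_e=T\cap a_e^{-1}H_ua_e=T\cap b_e^{-1}H_vb_e$ for each edge
$e=uv$.
\end{itemize}

Let $\hat G$ be the fundamental group of the tree of groups with vertex
groups $H_x$ and edge groups $T_e$. The maps $h\mapsto g_xhg_x^{-1}$
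define a homomorphism $\theta\colon\hat G\to G$, which is onto by (3).
There is a $\theta$-equivariant map from the Bass--Serre tree of $\hat G$
to that of $A*_TB$, sending the vertices $H_u$ and $H_v$ to $g_uA$ and
$g_vB$. The edges at $H_u$ are the cosets $h(a_eT_ea_e^{-1})$ with
$h\in H_u$, and they are sent to the edges $g_uha_eT$. By (i) and (ii)
these images are distinct, and the same holds at companion vertices. A
locally injective map of trees is injective. So any element of $\hat G$
that is mapped into $g_vBg_v^{-1}$ fixes the vertex $H_v$, and hence lies
in $H_v$. Since $\theta$ is onto, $H_v=B$. \qed

\section{Counting meridians}\label{sec:count}

It is not enough to count generators one companion vertex at a time. A
companion vertex may receive a meridian from a pattern vertex at no cost,
because that pattern vertex has received one from somewhere else. To avoid
counting such a meridian twice, we place all the companion groups in a
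single copy of $B$, in such a way that the tori adjacent to each pattern
vertex coincide. There are many ways to do this, and we keep track of all
of them.

\begin{defn}\label{defn:align}
An \underline{alignment} of a model is a choice of $p_x\in B$ for each
vertex $x$, such that $p_vb_e\in p_uT$ for each edge $e=uv$.

Suppose that some of the pattern vertices have been \underline{marked}.
For an alignment $p$, let $Y(p)\leq B$ be generated by the groups
$p_vH_vp_v^{-1}$ for all companion vertices $v$, and the meridians
$p_ucp_u^{-1}$ for all marked vertices $u$. The model has
\underline{cost at most $s$} if, for every alignment $p$, the group $Y(p)$
is contained in a subgroup of $B$ generated by $s$ meridians of $J$.
\end{defn}

Alignments exist because $X$ is a tree. Since $T$ is abelian, for each
edge $e=uv$ and each $t\in T$ we have
\begin{equation}\label{eq:align}
p_v(b_etb_e^{-1})p_v^{-1}=p_utp_u^{-1}.
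\end{equation}
In particular $Y(p)$ contains $p_uI_up_u^{-1}$ for every pattern vertex
$u$. When a fold identifies two pattern vertices, we mark the new vertex
if either of the old ones was marked.

\begin{lem}\label{lem:free}
Relabelings and folds do not increase the cost. Marking one more vertex
increases it by at most one.
\end{lem}

\pf The second statement is clear. For the first, we show that each
alignment $p'$ of the new model gives an alignment $p$ of the old one with
$Y(p)=Y(p')$.

For (R1), and for (R2) or (R3) at a pattern vertex, take $p=p'$. For (R2)
at a companion vertex $v$, take $p_v=p'_vy$ and leave the rest alone. For
(R3) at $v$, replacing $b_e$ by $hb_e$, multiply $p'_x$ on the left by
$p'_vh^{-1}(p'_v)^{-1}$ at every vertex $x$ of the branch beyond $e$. This
conjugates the generators that come from that branch by an element of
$p'_vH_v(p'_v)^{-1}$, which lies in both $Y(p)$ and $Y(p')$. For a fold,
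give both of the identified vertices the value of $p'$ at the new vertex.
\qed

\begin{lem}\label{lem:enlarge}
Suppose that a model has cost at most $s$. An enlargement along $e=uv$
leaves the cost at most $s$ in each of the following cases:
\begin{enumerate}
\item $u$ is marked;
\item $m_u<\omega$ and $s<2g(J)$;
\item $m_u=0$ and the winding number $w$ is not zero.
\end{enumerate}
\end{lem}

\pf The alignments are unchanged. If $b_etb_e^{-1}$ was already in $H_v$,
then so is each $Y(p)$ unchanged. So suppose that $a_eta_e^{-1}\in H_u$.
Fix an alignment $p$ and a subgroup $Y\geq Y(p)$ generated by $s$
meridians, where $Y(p)$ and $I_u$ refer to the model before the move. By
(\ref{eq:align}) it is enough to show that $p_utp_u^{-1}\in Y$. We know
that $Y$ contains $p_uI_up_u^{-1}$.

Condition (2) of Definition \ref{defn:model} gives
$\phi(H_u)\leq\phi(I_u)$. So $t\in I_u\langle c\rangle$, and we are done
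if $p_ucp_u^{-1}\in Y$. This settles case (1).

In case (2), if $I_u$ is not contained in $\langle c\rangle$ then
$p_ucp_u^{-1}\in Y$ by Theorem \ref{thm:companion}. Otherwise
$I_u=\langle c^d\rangle$ for some $d\geq0$, and $t=c^k$ for some $k$.
Since $m_u<\omega$, Theorem \ref{thm:pattern} shows that $d$ divides $k$.
So $t\in I_u$.

In case (3), $H_u$ and $I_u$ have the same image in $H_1(V-\eta(K))$.
Since $w\neq0$, the group $T$ injects into $H_1(V-\eta(K))$, so again
$t\in I_u$. \qed

\begin{thm}\label{thm:main}
Let $K$ be a satellite knot with companion $J$ and wrapping number
$\omega$. Then
$$\mu(K)\geq\omega\,\min\{\mu(J),2g(J)\}.$$
If the winding number is not zero, then
$$\mu(K)\geq\mu(J)+(\omega-1)\min\{\mu(J),2g(J)\}.$$
\end{thm}

\pf Let $n=\mu(K)$. Start with the model of Lemma \ref{lem:start} and
carry out the moves of Lemma \ref{lem:fold}. At the start, and after each
fold, mark any unmarked pattern vertex with $m_u\geq\omega$. Let $s$ be
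the number of times so far that we have done so. A newly marked vertex
accounts for at least $\omega$ meridians that were not previously at
marked vertices. So at every stage
\begin{equation}\label{eq:budget}
\omega s\ \leq\sum_{u\ \mathrm{marked}}m_u\ \leq\ n.
\end{equation}

The initial model has cost zero before any vertex is marked, because its
companion groups are trivial. Every unmarked vertex has $m_u<\omega$. So
Lemmas \ref{lem:free} and \ref{lem:enlarge} show that the cost is at most
$s$, up to and including the first stage at which $s\geq2g(J)$.

Suppose that this stage is never reached. At the end $H_v=B$, so $Y(p)=B$
for any alignment, and $\mu(J)\leq s$. Then $n\geq\omega\,\mu(J)$ by
(\ref{eq:budget}), which implies both inequalities.

Suppose instead that it is reached. Then $n\geq 2g(J)\,\omega$ by
(\ref{eq:budget}), which gives the first inequality. For the second,
assume $w\neq0$ and at this stage mark every remaining vertex with
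$m_u\geq1$. By (\ref{eq:budget}) there are at most $n-\omega s$ of them,
so the cost is now at most
$$s+(n-\omega s)\leq n-2g(J)(\omega-1).$$
From here on every unmarked vertex has $m_u=0$, and no more vertices need
to be marked. By Lemma \ref{lem:free} and cases (1) and (3) of Lemma
\ref{lem:enlarge}, the remaining moves do not increase the cost. At the
end $Y(p)=B$, so $\mu(J)\leq n-2g(J)(\omega-1)$, as required. \qed

\section{Bridge numbers}\label{sec:bridge}

We now combine Theorem \ref{thm:main} with the upper bounds of Section
\ref{sec:example}.

\begin{cor}\label{cor:basic}
Let $K$ be a satellite knot with companion $J$ and wrapping number
$\omega$.
\begin{enumerate}
\item $\mu(K)\geq2\omega$.
\item If $\mu(J)\leq2g(J)$ then $\mu(K)\geq\omega\,\mu(J)$.
\item If the winding number is not zero then
$\mu(K)\geq\mu(J)+2(\omega-1)$.
\end{enumerate}
\end{cor}

\pf A non-trivial knot has $\mu(J)\geq2$ and $g(J)\geq1$. \qed

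\begin{thm}\label{thm:iterate}
Let $J$ be a non-trivial knot with $\mu(J)\leq2g(J)$. Let $K$ be obtained
from $J$ by a finite sequence of satellite operations with plain patterns,
and let $\Omega$ be the product of their wrapping numbers. Then
$$\mu(K)=\Omega\,\mu(J)\qquad\mbox{and}\qquad b(K)=\Omega\,b(J).$$
In particular, the meridional rank conjecture holds for $K$ if and only if
it holds for $J$.
\end{thm}

\pf Repeated use of Theorem \ref{thm:upper} gives both upper bounds. By
Theorem \ref{thm:schubert}, $K$ is a satellite of $J$ with wrapping number
$\Omega$. So the lower bounds follow from Corollary \ref{cor:basic} and
Theorem \ref{thm:schubert}. \qed

\bigskip

Only the original companion $J$ needs to satisfy the condition on genus.
This matters for Whitehead doubles, which have genus one.

\begin{cor}
The meridional rank conjecture holds for every knot obtained from $J$ by
any finite sequence of cablings, braided satellite operations and twisted
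Whitehead doublings, if $J$ is
\begin{enumerate}
\item a $2$-bridge knot, or a connected sum of $2$-bridge knots;
\item a non-trivial torus knot;
\item a $3$-bridge knot of genus at least two; or
\item a Montesinos knot with $b(J)\leq2g(J)$.
\end{enumerate}
\end{cor}

\pf In each case $\mu(J)=b(J)\leq2g(J)$. A sum of $n$ $2$-bridge knots has
genus at least $n$ and bridge number at most $n+1$, and its group needs
$n+1$ generators \cite{W}. The $(p,q)$ torus knot with $2\leq p<q$ has
$\mu=b=p\leq(p-1)(q-1)=2g$ \cite{RZ}. A $3$-bridge knot has $\mu=3$
\cite{BZm}, and a Montesinos knot has $\mu=b$ \cite{BZ}. \qed

\bigskip

For a pattern that is not plain, the conjecture still holds up to an error
that does not grow with the companion.

\begin{cor}
For each pattern there is a constant $\kappa$ such that
$$0\leq b(K)-\mu(K)\leq\kappa$$
for every satellite $K$ with that pattern whose companion satisfies
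$\mu(J)=b(J)\leq2g(J)$.
\end{cor}

\pf By Corollary \ref{cor:basic} and Theorem \ref{thm:upper},
$\omega\,b(J)\leq\mu(K)\leq b(K)\leq\omega\,b(J)+\kappa$. \qed

\end{document}
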